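\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Apx}{Apx}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\co}{conv}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cN}{\mathcal{N}}

\title{Non-plastic unit balls of separable Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We show that the unit ball of a separable Banach space need not be \emph{plastic}: it may admit a non-expansive bijection onto itself which is not an isometry.
  This answers a question of Cascales, Kadets, Orihuela and Wingler.
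  Both the Gurarij space and $C_0(\bR)$ are counterexamples, and there is also a non-expansive bijection from the unit ball of $\ell_1$ onto that of $c_0$.

  The bijections are obtained as limits of maps known only up to an error.
  For the Gurarij space these are coded by \emph{approximate contractions}, a one-sided variant of Ben Yaacov's approximate isometries.
\end{abstract}

\maketitle

\section*{Introduction}

A metric space is \emph{plastic} if every non-expansive bijection of the space onto itself is an isometry \cite{NPW}.
Compact spaces are plastic, so in particular the unit ball of a finite-dimensional normed space is.
Cascales, Kadets, Orihuela and Wingler \cite{CKOW} proved the same for the unit ball of a strictly convex Banach space, and raised the general problem.
It has two forms, the second of which was studied by Zavarzina \cite{Zav}:
\begin{enumerate}
\item Is the unit ball of every Banach space plastic?
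\item Is every non-expansive bijection between the unit balls of two Banach spaces an isometry?
\end{enumerate}

All earlier results of which we are aware are positive.
They cover $\ell_1$ and $\ell_1$-sums of strictly convex spaces \cite{KZ}, spaces whose sphere is a union of finite-dimensional polyhedral extreme subsets \cite{AKZ}, the space $c$ \cite{Leo}, and $C(K)$ for $K$ compact metrisable with finitely many accumulation points \cite{Fak}.
Leo \cite{Leo} also treated $c_0$, assuming that the inverse map is continuous.
For recent work on the analogous problem for spheres see Levchenko and Zavarzina \cite{LZ}.

We answer both questions in the negative, with separable and familiar spaces.
The unit balls of $C_0(\bR)$ and of the Gurarij space are not plastic (Corollaries \ref{cor:Classical} and \ref{cor:Gurarij}), and the unit ball of each of $\ell_1$, $L_1[0,1]$, $C[0,1]$ and the Gurarij space admits a non-expansive bijection onto the unit ball of $c_0$.

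The plan is to send a small closed subset $\Sigma$ of the unit sphere onto most of the target ball, and to send all remaining points, injectively, onto what is left.
This is circular, since the map depends on $\Sigma$, and $\Sigma$ depends on the image of its own complement.
We work throughout with maps which are only known up to an error, and refine these until an actual map remains.
This serves us twice, the second time in a form adapted from Ben Yaacov's treatment of metric Fraïssé limits \cite{BY}:
\begin{itemize}
\item To break the circle (Theorem \ref{thm:Bijection}).
  At each stage we know the map up to an error, and this is enough to certify that certain points will not be attained off $\Sigma$.
  In the limit, the points of $\Sigma$ are exactly the valid certificates.
\item To produce maps into the Gurarij space (Theorems \ref{thm:Selection} and \ref{thm:Gurarij}).
  Here no lattice operations are available, and we construct an approximate contraction instead of a map.
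  Its error term is then used to record a point of the domain in the coordinates of its image.
\end{itemize}
The classical examples only need the first of these, so they can be read independently of Section \ref{sec:Approximate}.

\section{Approximate contractions}
\label{sec:Approximate}

\begin{conv}
  Banach spaces are real, and $B_X$, $S_X$ denote the closed unit ball and the unit sphere of $X$.
  Dual balls carry the weak$^*$ topology.
  Finite products of metric spaces carry the maximum distance, and $d(x,\emptyset) = \infty$.
  We write $\med$ for the median of three real numbers, and $[a]_r = \med(a,-r,r)$.
\end{conv}

An approximate isometry in the sense of \cite{BY} is a function $\psi(x,y)$, Katětov in each variable, which bounds the distance between $y$ and the image of $x$.
For non-expansive maps one should keep the Katětov condition in $y$, and only require $\psi$ to be $1$-Lipschitz in $x$.
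When the target is a Banach space it is convenient to pass to the Legendre transform in $y$, as Ben Yaacov and Henson \cite{BYH} do for types.

\begin{dfn}
  Let $Y$ be a separable Banach space and $M$ a metric space.
  \begin{enumerate}
  \item An \emph{approximate point} of $Y$ is a continuous concave function $g\colon B_{Y^*} \to \bR$ such that $g(\varphi) + g(-\varphi) \geq 0$ for all $\varphi$.
    We call $g(0) \geq 0$ its \emph{slack}.
    With the uniform distance, approximate points form a separable complete metric space $\Apx(Y)$.
  \item We identify $y \in Y$ with the approximate point $\varphi \mapsto \varphi(y)$, and say that $y$ \emph{refines} $g$ if $y \leq g$.
    In this case $\|y\| \leq \|g\|$, and if $g$ belongs to $Y$ then $y = g$.
  \item An \emph{approximate contraction} $g\colon M \rightsquigarrow Y$ is a non-expansive map $x \mapsto g_x$ from $M$ to $\Apx(Y)$.
  \end{enumerate}
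\end{dfn}

\begin{rmk}
  Given such a $g$, the function $\psi(x,y) = \max_\varphi \bigl( g_x(\varphi) - \varphi(y) \bigr)$ is Katětov in $y$ and $1$-Lipschitz in $x$.
  If $Fx$ refines $g_x$ then $\|Fx - y\| \leq \psi(x,y)$ for all $y$.
  A positive slack means that no bound is imposed on the sign of $\varphi(Fx)$ when $\varphi$ is weak$^*$ close to $0$.
\end{rmk}

The following is the counterpart of the trivial extension of an approximate isometry.
A hypothesis is needed, since an infimum of continuous functions need not be continuous.

\begin{lem}
  \label{lem:Extension}
  Let $\emptyset \neq A \subseteq M$ and $g\colon A \rightsquigarrow Y$.
  Assume that for every $x$ in a dense subset of $M$ there is $A_x \subseteq A$ such that $\{g_e : e \in A_x\}$ is totally bounded and
  \begin{gather*}
    d(x,z) = \inf_{e \in A_x} \bigl( d(x,e) + d(e,z) \bigr) \qquad \text{for all } z \in A.
  \end{gather*}
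  Then $\tilde g_x = \inf_{z \in A} \bigl( g_z + d(x,z) \bigr)$ defines an approximate contraction $M \rightsquigarrow Y$ which extends $g$, and the slack of $\tilde g_x$ is at least $d(x,A)$.
\end{lem}
\begin{proof}
  For each $\varphi$, the function $x \mapsto \tilde g_x(\varphi)$ is the usual $1$-Lipschitz extension of $z \mapsto g_z(\varphi)$.
  Each $\tilde g_x$ is concave, and $\tilde g_x(0) \geq d(x,A)$.
  For $z,z' \in A$ we have $g_z(\varphi) + g_{z'}(-\varphi) \geq -d(z,z')$, whence $\tilde g_x(\varphi) + \tilde g_x(-\varphi) \geq 0$.

  For $x$ in the dense subset, the infimum may be taken over $A_x$.
  It is then the infimum of an equicontinuous family, so $\tilde g_x$ is continuous.
  Every other $\tilde g_x$ is a uniform limit of these.
\end{proof}

Recall that $Y$ is a \emph{Lindenstrauss space} if $Y^*$ is isometric to some $L_1(\mu)$.
For the rest of this section, $Y$ is a separable Lindenstrauss space such that $0$ lies in the weak$^*$ closure of the set of extreme points of $B_{Y^*}$.
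We fix extreme points $\varphi_n \to 0$, with $\varphi_n \neq \pm \varphi_m$ for $n \neq m$.

\begin{fct}[Lazar and Lindenstrauss]
  \label{fct:LL}
  Let $g \in \Apx(Y)$ and $c \in c_0$, with $-g(-\varphi_n) \leq c_n \leq g(\varphi_n)$ for all $n$.
  Then some $y \in Y$ refines $g$ and satisfies $\varphi_n(y) = c_n$ for all $n$.
\end{fct}
\begin{proof}
  Theorem 2.1 of \cite{LL} says the following.
  Let $g$ be concave and lower semi-continuous on $B_{Y^*}$, with $g(\varphi) + g(-\varphi) \geq 0$.
  Let $C$ be a face of $B_{Y^*}$ such that $D = \co(C \cup -C)$ is weak$^*$ closed, and let $f \leq g$ be continuous, affine and odd on $D$.
  Then $f$ extends to a continuous affine odd function on $B_{Y^*}$, that is, to a member of $Y$, which lies below $g$.

  The $\varphi_n$ are normalised atoms of $L_1(\mu)$ with disjoint supports.
  Their norm-closed convex hull $C$ is therefore a face, and $D = \{\sum a_n \varphi_n : a \in B_{\ell_1}\}$.
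  Since $\varphi_n \to 0$, the map $a \mapsto \sum a_n \varphi_n$ is a weak$^*$ homeomorphism from $B_{\ell_1}$ onto $D$.
  Thus $D$ is closed and $f(\sum a_n \varphi_n) = \sum a_n c_n$ is continuous.
  Finally, $f \leq g$ holds at each $\pm\varphi_n$, and hence on $D$, by concavity and continuity.
\end{proof}

\begin{thm}
  \label{thm:Selection}
  There is a non-expansive map $R\colon \Apx(Y) \times c_0 \to Y$ such that $R(h,b)$ always refines $h$, and such that if $h$ has positive slack then $\varphi_n\bigl( R(h,b) \bigr) = b_n$ for all large $n$.
\end{thm}
\begin{proof}
  Let $M = \Apx(Y) \times c_0$.
  For $m = (h,b) \in M$ let
  \begin{gather*}
    c_n(m) = \med\bigl( b_n, -h(-\varphi_n), h(\varphi_n) \bigr).
  \end{gather*}
  Since $h(\pm \varphi_n) \to h(0) \geq 0$, this defines a non-expansive map $c\colon M \to c_0$, and if $h(0) > 0$ then $c_n(m) = b_n$ for all large $n$.

  Let $(m_k)$ be dense in $M$.
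  We construct a decreasing sequence of approximate contractions $g^k\colon M \rightsquigarrow Y$ satisfying
  \begin{gather}
    \label{eq:Compatible}
    -g^k_m(-\varphi_n) \leq c_n(m) \leq g^k_m(\varphi_n) \qquad \text{for all } m \text{ and } n.
  \end{gather}
  Start with $g^0_{(h,b)} = h$.
  Given $g^k$, Fact \ref{fct:LL} provides $y_k \leq g^k_{m_k}$ with $\varphi_n(y_k) = c_n(m_k)$ for all $n$.
  Let
  \begin{gather*}
    g^{k+1}_m(\varphi) = \min\bigl( g^k_m(\varphi), \ \varphi(y_k) + d(m,m_k) \bigr).
  \end{gather*}
  This is continuous and concave in $\varphi$, and $1$-Lipschitz in $m$.
  We have $g^{k+1}_m(\varphi) + g^{k+1}_m(-\varphi) \geq 0$, the only non-obvious case being
  \begin{gather*}
    g^k_m(\varphi) - \varphi(y_k) + d(m,m_k) \geq g^k_{m_k}(\varphi) - \varphi(y_k) \geq 0.
  \end{gather*}
  Condition \eqref{eq:Compatible} persists because $c$ is non-expansive.

  For $j < k$ we have $y_k \leq g^k_{m_k} \leq y_j + d(m_k,m_j)$, that is, $\|y_k - y_j\| \leq d(m_k,m_j)$.
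  Therefore $m_k \mapsto y_k$ extends to a non-expansive map $R\colon M \to Y$.
  By continuity, $R(m) \leq g^0_m$ and $\varphi_n\bigl( R(m) \bigr) = c_n(m)$ for all $m$ and $n$.
\end{proof}

\section{Bijections via approximate maps}
\label{sec:Bijection}

In this section $X$ and $Y$ are arbitrary non-zero separable Banach spaces, and $\cN = \bN^\bN$.
We use two standard facts, for which see \cite[13.7, 14.12 and 15.1]{Kec}.

\begin{fct}
  \label{fct:Borel}
  Let $Z$ and $Z'$ be Polish spaces.
  \begin{enumerate}
  \item Every Borel set $A \subseteq Z$ is the image of a closed subset of $\cN$ under a continuous bijection.
    Passing to the graph, some closed subset of $Z \times \cN$ projects bijectively onto $A$.
  \item A Borel subset of $Z \times Z'$ which is the graph of a partial function has a Borel domain, on which that function is Borel.
  \end{enumerate}
\end{fct}

\begin{dfn}
  Fix a closed $P_* \subseteq \cN$ and a continuous bijection $\pi_*\colon P_* \to B_Y \setminus \{0\}$.
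  The \emph{space of certificates} for $Y$ is the zero-dimensional Polish space
  \begin{gather*}
    P = P_* \times \prod_{k \in \bN} \bigl( \{k,k+1,\ldots\} \times \cN \bigr).
  \end{gather*}
  We denote a typical member by $\bigl( p,(j_k,t_k)_k \bigr)$, and let $\pi\colon P \to B_Y$ send it to $\pi_*(p)$.
\end{dfn}

The pair $(j_k,t_k)$ is meant to certify that $\pi_*(p)$ lies outside the image of the $k$th piece of the domain, and that this became known at stage $j_k$.
We do not know in advance which certificates will be valid.
We therefore need a family of maps in which any certificate can be released from its role, and then be treated like an ordinary point.

\begin{dfn}
  \label{dfn:Steering}
  A \emph{steering family} from $X$ to $Y$ consists of
  \begin{itemize}
  \item a homeomorphism of $P$ onto a closed subset of $S_X$, with which we identify it,
  \item a sequence of functionals $\varphi_n \in Y^*$,
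  \item for every non-expansive $\rho\colon B_X \to [0,1]$, a non-expansive map $H_\rho\colon B_X \times B_{c_0} \to B_Y$,
  \end{itemize}
  such that, for all $\rho$, $\rho'$ and $b$:
  \begin{enumerate}
  \item[(a)] $H_\rho(0,b) = 0$, and $\|H_\rho - H_{\rho'}\|_\infty \leq \|\rho - \rho'\|_\infty$.
  \item[(b)] If $x \in P$ and $\rho(x) = 0$, then $H_\rho(x,b) = \pi(x)$.
  \item[(c)] If $x \neq 0$ and $\rho(x) > 0$, then $\varphi_n\bigl( H_\rho(x,b) \bigr) = b_n$ for all large $n$.
  \end{enumerate}
\end{dfn}

\begin{thm}
  \label{thm:Bijection}
  Assume that there is a steering family from $X$ to $Y$.
  Then there is a non-expansive bijection $F\colon B_X \to B_Y$ which is not a homeomorphism, and in particular not an isometry.
\end{thm}
\begin{proof}
  Partition $\bN$ into infinite sets $N_j$ with $\min N_j \geq j$.
  We construct closed sets $P = \Sigma_0 \supseteq \Sigma_1 \supseteq \ldots$, together with approximations $F_j$ of $F$.
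  Assume that $\Sigma_0,\ldots,\Sigma_j$ have been chosen, along with the auxiliary objects of the earlier stages.

  First we define $F_j$.
  Let $V_j = B_X \setminus (\Sigma_j \cup \{0\})$, an open subset of $B_X$.
  Let $(U_n)_{n \in N_j}$ enumerate a countable base for the topology of $V_j$, each set being repeated infinitely often, and let
  \begin{gather*}
    \rho_j(x) = \max_{i \leq j} \min\bigl( d(x,\Sigma_i), 2^{-i} \bigr),
    \qquad
    b_n(x) = 2^{-n-1} \min\bigl( 1, d(x, B_X \setminus U_n) \bigr).
  \end{gather*}
  Let $b^j(x) \in B_{c_0}$ have $n$th coordinate $b_n(x)$ if $n \in N_0 \cup \dots \cup N_j$, and $0$ otherwise.
  Set $F_j(x) = H_{\rho_j}\bigl( x,b^j(x) \bigr)$.

  Say that $y \in B_Y$ \emph{names} $x \in V_j$ at level $j$ if $\varphi_n(y) = b_n(x)$ for all large $n \in N_j$.
  If $x \neq x'$ in $V_j$ then $b_n(x) > 0 = b_n(x')$ for infinitely many $n \in N_j$.
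  Thus each $y$ names at most one point at level $j$, and $0$ names none.
  By Fact \ref{fct:Borel}, the set $Y_j$ of those $y$ which name a point at level $j$ is Borel, as is the map $\xi_j\colon Y_j \to V_j$ sending $y$ to this point.

  Next we define $\Sigma_{j+1}$.
  For $k \leq i \leq j$, say that $y \in B_Y \setminus \{0\}$ is \emph{excluded from $V_k$ at stage $i$} if
  \begin{gather*}
    y \notin Y_k \qquad \text{or} \qquad \bigl\| y - F_i(\xi_k y) \bigr\| > 2^{-i}.
  \end{gather*}
  Let $A_{k,j}$ be the set of those $y$ for which this happens at stage $j$, and at no stage $i$ with $k \leq i < j$.
  This is a Borel set, so we may choose a closed $C_{k,j} \subseteq P_* \times \cN$ which projects bijectively onto $\pi_*^{-1}(A_{k,j})$.
  Let
  \begin{gather*}
    \Sigma_{j+1} = \Bigl\{ \bigl( p,(j_k,t_k)_k \bigr) \in \Sigma_j : (p,t_k) \in C_{k,j} \text{ for every } k \leq j \text{ such that } j_k = j \Bigr\}.
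  \end{gather*}
  This is a closed set, and the construction is complete.

  Let $\Sigma = \bigcap \Sigma_j$, $V = \bigcup V_j$, $\rho = \sup_j \rho_j$ and $b(x) = \bigl( b_n(x) \bigr)_n$.
  Then $B_X$ is the disjoint union of $\{0\}$, $V$ and $\Sigma$.
  The maps $\rho$ and $b$ are non-expansive, and $\rho$ vanishes exactly on $\Sigma$.
  Define
  \begin{gather*}
    F(x) = H_\rho\bigl( x,b(x) \bigr).
  \end{gather*}
  This map is non-expansive.
  By (a) we have $F(0) = 0$ and
  \begin{gather}
    \label{eq:Error}
    \|F - F_j\|_\infty \leq \|\rho - \rho_j\|_\infty + \|b - b^j\|_\infty \leq 2^{-j-1} + 2^{-j-2} \leq 2^{-j}.
  \end{gather}
  By (c), if $x \in V_k$ then $F(x)$ names $x$ at level $k$.
  Since the $V_k$ increase, $F$ is injective on $V$, and does not vanish there.

  We claim that for each $k$,
  \begin{gather}
    \label{eq:Complement}
    B_Y \setminus \bigl( F(V_k) \cup \{0\} \bigr) = \bigsqcup_{j \geq k} A_{k,j}.
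  \end{gather}
  Indeed, if $y = F(x)$ with $x \in V_k$, then $y \in Y_k$ and $\xi_k y = x$, so by \eqref{eq:Error} it is never excluded from $V_k$.
  Conversely, if $y \neq 0$ is never excluded from $V_k$, then $y \in Y_k$ and $y = \lim_i F_i(\xi_k y) = F(\xi_k y)$.

  Now $\bigl( p,(j_k,t_k)_k \bigr)$ belongs to $\Sigma$ if and only if $(p,t_k) \in C_{k,j_k}$ for all $k$.
  By \eqref{eq:Complement}, for given $p$ and $k$ there is exactly one such pair $(j_k,t_k)$ when $\pi_*(p) \notin F(V_k)$, and there is none otherwise.
  Hence $\pi$ maps $\Sigma$ bijectively onto $B_Y \setminus \bigl( F(V) \cup \{0\} \bigr)$.
  By (b), $F = \pi$ on $\Sigma$.
  Thus $F$ is a bijection.

  Finally, let $Y' = \{ y \in Y : \sup_n 2^n |\varphi_n(y)| < \infty\}$.
  Applying (c) to the sequence $\bigl( \frac{1}{n+1} \bigr)_n$, we see that $Y'$ is a proper linear subspace of $Y$, so $Y' \cap B_Y$ has empty interior in $B_Y$.
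  By (c) again, it contains the image of the non-empty open set $V_0$.
  Therefore $F$ is not open.
\end{proof}

\section{Examples of non-plastic balls}
\label{sec:Examples}

It remains to construct steering families.
In both constructions we represent $P$ as the set of branches of a tree.
Let $\varepsilon_j = 4^{-j}/1000$, and fix a compatible complete metric on $P$.
Choose successively refining countable partitions of $P$ into clopen sets, such that each piece of the $j$th partition ($j \geq 1$) has diameter at most $2^{-j}$, and has an image under $\pi$ of diameter at most $\varepsilon_j$.
This identifies $P$ with a closed subset of $\cN$.

A \emph{node} is a non-empty finite sequence $s$ for which $P_s = \{t \in P : t \text{ extends } s\}$ is non-empty.
Thus
\begin{gather*}
  \diam \pi(P_s) \leq \varepsilon_{|s|}.
\end{gather*}
We write $t|j$ for the initial segment of $t$ of length $j$, and $\ell(t,t')$ for the length of the longest common initial segment of $t$ and $t'$.

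\subsection{Classical spaces}

\begin{thm}
  \label{thm:Classical}
  Let $\Omega$ be a locally compact, second countable Hausdorff space which is not compact.
  Let $X$ be a separable Banach space containing a sequence $(e_n)$, isometrically equivalent to the standard basis of $\ell_1$, such that
  \begin{gather}
    \label{eq:Octahedral}
    \sup_m \, d\bigl( x, \co \{e_n : n \geq m\} \bigr) > 1 \qquad \text{for every } x \neq 0.
  \end{gather}
  Then there is a steering family from $X$ to $Y = C_0(\Omega)$.
\end{thm}
\begin{proof}
  Index the $e_n$ by finite sequences, and identify $t \in P$ with $\sum_{j \geq 1} 2^{-j} e_{t|j} \in S_X$.
  Then $\|t - t'\| = 2^{1 - \ell(t,t')}$, so $P$ is embedded as a closed set.

  We start by expanding each $\pi(t)$ in binary digits.
  For every node $s$ choose a compactly supported $y_s \in Y$ within $2\varepsilon_{|s|}$ of every point of $\pi(P_s)$.
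  For $j \geq 1$ let $j' = \max(j-1,1)$, so $\|\pi(t) - y_{t|j'}\| \leq 2^{-j}$.
  Define, point-wise on $\Omega$,
  \begin{gather*}
    v_0(t) = 0, \qquad v_j(t) = v_{j-1}(t) + \bigl[ y_{t|j'} - v_{j-1}(t) \bigr]_{2^{-j}}.
  \end{gather*}
  Then $\|\pi(t) - v_j(t)\| \leq 2^{-j}$, by induction on $j$.
  Indeed, where the truncation has no effect we have $v_j(t) = y_{t|j'}$.
  Where $y_{t|j'} - v_{j-1}(t) > 2^{-j}$ we have $0 \leq \pi(t) - v_{j-1}(t) \leq 2^{1-j}$, and $v_j(t) = v_{j-1}(t) + 2^{-j}$.
  The remaining case is symmetric.
  Thus $\pi(t) = \sum_j 2^{-j} w_j(t)$, where $w_j(t) = 2^j\bigl( v_j(t) - v_{j-1}(t) \bigr) \in B_Y$ is compactly supported and depends only on $t|j'$.

  For $\lambda \in (2^{-j},2^{1-j}]$ write $w(t,\lambda) = w_j(t)$.
  If $\|t - t'\| < 2\lambda$ then $\ell(t,t') \geq j$, so $w(t,\lambda) = w(t',\lambda)$.
  For $x \in B_X$ and $d(x,P) < \lambda \leq 1$ we may therefore define $w(x,\lambda) = w(t,\lambda)$, where $t \in P$ is any point with $\|x - t\| < \lambda$.
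  For $(x,r) \in B_X \times [0,1]$ let
  \begin{gather*}
    r^* = \max\bigl( r, \min(1,d(x,P)) \bigr), \qquad G(x,r) = \int_{r^*}^1 w(x,\lambda) \, d\lambda.
  \end{gather*}
  Notice that $G(0,r) = 0$, and that $G(t,0) = \pi(t)$ for $t \in P$.

  The map $G$ is non-expansive.
  To see this, let $(x_1,r_1)$ and $(x_2,r_2)$ be at distance $\delta$, so $|r_1^* - r_2^*| \leq \delta$.
  If $r_1^* = 1$ or $r_2^* = 1$, then one value of $G$ is zero and the other has norm at most $\delta$.
  Otherwise $d(x_i,P) \leq r_i^*$ for $i = 1,2$.
  Let $a = (r_1^* + r_2^* + \delta)/2 \geq \max(r_1^*,r_2^*)$.
  For $a < \lambda \leq 1$ choose $t_i \in P$ with $\|x_i - t_i\| < r_i^* + \lambda - a \leq \lambda$.
  Then $\|t_1 - t_2\| < 2\lambda$, so $w(x_1,\lambda) = w(x_2,\lambda)$.
  Consequently
  \begin{gather*}
    \|G(x_1,r_1) - G(x_2,r_2)\| \leq (a - r_1^*) + (a - r_2^*) = \delta.
  \end{gather*}

  We next claim that if $x \neq 0$ and $r > 0$, then all values of $G$ near $(x,r)$ are supported in one compact subset of $\Omega$.
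  By \eqref{eq:Octahedral} there is $0 < \eta \leq r/2$ such that the points $t \in P$ with $\|x - t\| < 1 + \eta$ have only finitely many initial segments $t|1$.
  Within distance $\eta$ of $(x,r)$, the integral defining $G$ only involves digits $w_j(t)$ with $2^{1-j} > r/2$ and $\|x - t\| < 2^{1-j} + \eta$.
  There are finitely many such $j$.
  For $j = 1$ there are finitely many such digits, by the choice of $\eta$.
  For $j \geq 2$, any two such points $t$ are at distance less than $2^{3-j}$, so they agree up to length $j - 1$ and yield the same digit.
  This proves the claim.

  Choose $z_n \in Y$ and $p_n \in \Omega$ with $0 \leq z_n \leq 1 = z_n(p_n)$, such that the supports of the $z_n$ are disjoint and every compact set meets only finitely many of them.
  Let $\varphi_n$ be evaluation at $p_n$.
  Let $A_n \subseteq B_X \times [0,1]$ be the closure of the set of those $(x,r)$ for which $x = 0$, or $r = 0$, or the product $G(x,r) z_n$ is non-zero.
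  Let $\beta_n(x,r) = d\bigl( (x,r),A_n \bigr)$, and define
  \begin{gather*}
    H(x,r,b) = G(x,r) + \sum_n [b_n]_{\beta_n(x,r)} \, z_n, \qquad H_\rho(x,b) = H\bigl( x,\rho(x),b \bigr).
  \end{gather*}
  Fix $p \in \Omega$.
  If every $z_n$ vanishes at $p$, then $H(\cdot)(p) = G(\cdot)(p)$ is $1$-Lipschitz.
  Otherwise $z_n(p) \neq 0$ for a unique $n$, and $H(\cdot)(p)$ is the sum of two $1$-Lipschitz functions, the first vanishing off $A_n$ and the second on $A_n$.
  Since the domain is convex, the sum is again $1$-Lipschitz.
  Thus $H$ is non-expansive, and as $H(0,r,b) = 0$, it takes values in $B_Y$.

  Conditions (a) and (b) of Definition \ref{dfn:Steering} follow at once.
  If $x \neq 0$ and $r > 0$ then, by the claim, $\liminf_n \beta_n(x,r) > 0$ and $G(x,r)(p_n) = 0$ for large $n$.
  This gives (c).
\end{proof}

\begin{cor}
  \label{cor:Classical}
  Let $X$ be $\ell_1$, or $L_1[0,1]$, or $C_0(\Omega')$ where $\Omega'$ is a non-empty, locally compact, second countable Hausdorff space without isolated points (possibly compact).
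  Let $\Omega$ be as in Theorem \ref{thm:Classical}.
  Then there is a non-expansive bijection $B_X \to B_{C_0(\Omega)}$ which is not an isometry.

  In particular, there is a non-expansive bijection $B_{\ell_1} \to B_{c_0}$, and the unit ball of $C_0(\bR)$ is not plastic.
\end{cor}
\begin{proof}
  By Theorems \ref{thm:Bijection} and \ref{thm:Classical}, it is enough to find the sequence $(e_n)$.
  In $\ell_1$ take the standard basis, and in $L_1[0,1]$ the normalised indicators of disjoint intervals tending to $0$.
  In both cases the supremum in \eqref{eq:Octahedral} equals $1 + \|x\|$.

  For $C_0(\Omega')$, let $(O_n)$ be a base of non-empty open sets.
  We choose the $e_n$ by induction, along with points $p_n,q_n \in O_n$, all distinct.
  Assume that each pattern of signs $\pm1$ is realised by $(e_i)_{i<n}$ on a non-empty open set.
  Pick $p_n$ and $q_n$, and then two points in each of these open sets, all different from one another and from the $p_m,q_m$ with $m \leq n$.
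  Let $e_n$ be a function of norm one which equals $1$ near every $p_m$ ($m \leq n$) and near the first point of each pair, and which equals $-1$ near every $q_m$ and near the second point of each pair.
  Since all sign patterns are realised, $(e_n)$ is isometrically equivalent to the basis of $\ell_1$.

  If $x \neq 0$, then for some $m$ and $\eta > 0$ we have $x \geq \eta$ on $O_m$, or $x \leq -\eta$ on $O_m$.
  Every member of $\co\{e_n : n \geq m\}$ equals $1$ at $p_m$ and $-1$ at $q_m$, so it lies at distance at least $1 + \eta$ from $x$.
\end{proof}

\subsection{The Gurarij space}

The Gurarij space $\bG$ is the Fraïssé limit of the class of finite-dimensional Banach spaces \cite[Theorem 3.3]{BY}.
It is a Lindenstrauss space, and the extreme points of $B_{\bG^*}$ are weak$^*$ dense in it \cite{LL,LOS}.
Section \ref{sec:Approximate} therefore applies to $Y = \bG$.
To use $\bG$ as a domain we need the following.

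\begin{lem}
  \label{lem:Embedding}
  Let $X_0$ be a Banach space, and $E_0 \subseteq E_1 \subseteq \ldots$ finite-dimensional subspaces with dense union.
  Then $X_0$ embeds isometrically in $\bG$ in such a way that for every $x$ in a dense subset of $\bG$ there is $k$ with
  \begin{gather}
    \label{eq:Gate}
    \|x - z\| = \inf_{e \in E_k} \bigl( \|x - e\| + \|e - z\| \bigr) \qquad \text{for all } z \in X_0.
  \end{gather}
\end{lem}
\begin{proof}
  The Fraïssé limit is constructed in \cite[\S 2]{BY} as the completed union of a chain, in which each of countably many tasks is dealt with by a single extension.
  Arbitrary further extensions may be inserted between these steps.
  Start with $A_0 = E_0$.
  Given $A_k \supseteq E_k$, let $A'_k \supseteq A_k$ be the extension required by the next task, and let $A_{k+1}$ be the pushout $(A'_k \oplus_1 E_{k+1}) / \{(e,-e) : e \in E_k\}$.
  The completed union is $\bG$, and it contains $X_0$.

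  By the definition of the pushout norm, the equality in \eqref{eq:Gate} holds for $x \in A_k$ and $z \in E_{k+1}$.
  By induction on $m$ it holds for $x \in A_k$ and $z \in E_m$, and by density for all $z \in X_0$.
\end{proof}

\begin{thm}
  \label{thm:Gurarij}
  Let $Y$ be a separable Lindenstrauss space such that $0$ lies in the weak$^*$ closure of the extreme points of $B_{Y^*}$.
  Then there is a steering family from $\bG$ to $Y$.
\end{thm}
\begin{proof}
  For each node $(m)$ of length one, let $K_m$ be the Hilbert space with an orthonormal basis $(e_s)$ indexed by the nodes $s$ which begin with $m$.
  Let $X_0$ be the $\ell_1$-sum of the $K_m$.
  Embed it in $\bG$ using Lemma \ref{lem:Embedding}, each $E_k$ being a finite sum of finite-dimensional subspaces of the $K_m$.
  Identify $t \in P$ with the unit vector $\sqrt{3} \sum_{j \geq 1} 2^{-j} e_{t|j}$.
  Then $\|t - t'\| = \sqrt{2} \cdot 2^{-\ell(t,t')}$ when $\ell(t,t') \geq 1$, and $\|t - t'\| = 2$ otherwise.
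  Thus $P$ is embedded as a closed set.

  We first extend $\pi$ from $P_{(m)}$ to a map $\bar y\colon K_m \to B_Y$ which is flat along $P_{(m)}$, in the manner of Whitney.
  Choose $y_s \in \pi(P_s)$ for each node $s$.
  For a node $s$ of length $j \geq 2$ beginning with $m$, let $s^- = s|(j-1)$, and for $\omega \in K_m$ let
  \begin{gather*}
    \lambda_s(\omega) = \med\bigl( 0, \, 1, \, 2 - 2^{j+1} d(\omega,P_s) \bigr).
  \end{gather*}
  This equals $1$ within $2^{-j-1}$ of $P_s$, and vanishes at distance $2^{-j}$ or more.
  For fixed $j$, the $\lambda_s$ have uniformly separated supports.
  Therefore $u_j = \sum_{|s| = j} \lambda_s \cdot (y_s - y_{s^-})$ has norm at most $\varepsilon_{j-1}$ and Lipschitz constant at most $2^{j+1} \varepsilon_{j-1} = 8 \cdot 2^{-j}/1000$.
  It is constant near $\omega$ whenever $d(\omega,P_{(m)}) < 2^{-j-1}$.
  Let $\bar y = y_{(m)} + \sum_{j \geq 2} u_j$.

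  If $\lambda_s(\omega) > 0$, then $\lambda_{s'}(\omega) = 1$ for every proper initial segment $s'$ of $s$ of length at least two.
  Each partial sum of $\bar y(\omega)$ is thus $y_{(m)}$ or a convex combination of some $y_{s^-}$ and $y_s$, so $\bar y(\omega) \in B_Y$.
  For $t \in P_{(m)}$ we have $\bar y(t) = \lim_j y_{t|j} = \pi(t)$.
  Adding up the Lipschitz constants of those $u_j$ with $2^{-j-1} \leq d(\omega,P_{(m)})$, we obtain
  \begin{gather}
    \label{eq:Flat}
    \limsup_{\omega' \to \omega} \frac{\|\bar y(\omega') - \bar y(\omega)\|}{\|\omega' - \omega\|} \leq \frac{1}{10} \min\bigl( 1, d(\omega,P_{(m)}) \bigr).
  \end{gather}

  Now let $\rho\colon B_\bG \to [0,1]$ be non-expansive.
  We define an approximate contraction $g^m\colon K_m \rightsquigarrow Y$.
  For $\nu \in [0,1]$ and $a \in [-1,1]$ let
  \begin{gather*}
    \Phi(\nu,a) = \nu a + \nu(1-\nu)(1 - |a|).
  \end{gather*}
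  This function is concave and $2\nu$-Lipschitz in $a$, and $1$-Lipschitz in $\nu$.
  It satisfies $|\Phi(\nu,a)| \leq \nu$, $\Phi(\nu,a) + \Phi(\nu,-a) \geq 0$ and $\Phi(1,a) = a$.
  Let $g^m_0 = 0$.
  For $x = \tau\omega \in K_m$, where $\tau > 0$ and $\|\omega\| = 1$, let
  \begin{gather*}
    r(\omega) = \max\Bigl( \min\bigl( 1,d(\omega,P_{(m)}) \bigr), \ 2^{-m-1} \rho(\omega) \Bigr),
    \\
    \nu(x) = \min\Bigl( 1, \ \tau\bigl( 1 - r(\omega)^2/8 \bigr) \Bigr),
    \qquad
    g^m_x(\varphi) = \Phi\Bigl( \nu(x), \varphi\bigl( \bar y(\omega) \bigr) \Bigr).
  \end{gather*}
  Then $g^m_x \in \Apx(Y)$ and $\|g^m_x\| \leq \|x\|$.

  To show that $g^m$ is non-expansive, it is enough, by convexity of $K_m$, to bound its point-wise Lipschitz constant at each $x = \tau\omega \neq 0$.
  Let $x' = \tau'\omega'$ tend to $x$, and put $\alpha = |\tau - \tau'|$, $\beta = \sqrt{\tau\tau'} \, \|\omega - \omega'\|$ and $r = r(\omega)$.
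  Then $\|x - x'\|^2 = \alpha^2 + \beta^2$.
  Since $r(\cdot)$ is $1$-Lipschitz and $\nu(x) \leq \tau$, \eqref{eq:Flat} yields
  \begin{align*}
    \|g^m_x - g^m_{x'}\|
    & \leq |\nu(x) - \nu(x')| + 2\nu(x) \|\bar y(\omega) - \bar y(\omega')\|
    \\ &
    \leq \Bigl( 1 - \frac{r^2}{8} \Bigr) \alpha + \Bigl( \frac{r}{4} + \frac{r}{5} \Bigr) \beta + o(\beta).
  \end{align*}
  As $(1 - r^2/8)^2 + (9r/20)^2 \leq 1$ for $r \in [0,1]$, the Cauchy--Schwarz inequality gives the desired bound.

  For $z = (z_m) \in X_0$ let $g_z = \sum_m g^m_{z_m}$.
  The series converges uniformly, and defines an approximate contraction $X_0 \rightsquigarrow Y$.
  If $E \subseteq K_m$ is finite-dimensional, then $\{g^m_x : x \in E\}$ lies in a continuous image of the compact set $[0,1] \times \bar y(S_E)$.
  It follows that $\{g_e : e \in E_k\}$ is totally bounded for each $k$.
  By Lemma \ref{lem:Extension}, $g$ extends to $\tilde g\colon \bG \rightsquigarrow Y$.
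  With $\varphi_n$ and $R$ as in Theorem \ref{thm:Selection}, define
  \begin{gather*}
    H_\rho(x,b) = R(\tilde g_x,b).
  \end{gather*}
  This map is non-expansive, and $\|H_\rho(x,b)\| \leq \|\tilde g_x\| \leq \|x\|$.
  It remains to check the conditions of Definition \ref{dfn:Steering}.

  For (a), replace $\rho$ with $\rho'$.
  On $K_m$ this only affects $\nu(x)$ when $\tau \leq 8/7$, and then by at most $2^{-m-1} \|\rho - \rho'\|_\infty$.
  Hence $g$, and with it $\tilde g$ and $H_\rho$, changes by at most $\|\rho - \rho'\|_\infty$.

  For (b), if $x \in P$ and $\rho(x) = 0$ then $r(x) = 0$ and $\nu(x) = 1$.
  Thus $\tilde g_x$ is the point $\pi(x)$, which is its own unique refinement.

  For (c), it is enough to show that $\tilde g_x$ has positive slack whenever $x \in B_\bG \setminus \{0\}$ and $\rho(x) > 0$.
  If $x \notin X_0$, the slack is at least $d(x,X_0) > 0$.
  If $x \in X_0$, it equals $\sum_m \nu(x_m)\bigl( 1 - \nu(x_m) \bigr)$, the sum being over the non-zero components of $x$.
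  For such a component $\nu(x_m) > 0$.
  Moreover, $\nu(x_m) = 1$ would imply $\|x_m\| = 1$, so $x = x_m$, and $r(x) = 0$, so $\rho(x) = 0$.
  The slack is therefore positive.
\end{proof}

\begin{cor}
  \label{cor:Gurarij}
  For every $Y$ as in Theorem \ref{thm:Gurarij}, for example $Y = c_0$ or $Y = \bG$, there is a non-expansive bijection $B_\bG \to B_Y$ which is not an isometry.
  In particular, the unit ball of the Gurarij space is not plastic.
\end{cor}
\begin{proof}
  By Theorems \ref{thm:Bijection} and \ref{thm:Gurarij}.
\end{proof}

\begin{rmk}
  Our bijections have discontinuous inverses, so we do not decide whether a non-expansive \emph{homeomorphism} between unit balls must be an isometry.
  Nor do we decide whether the unit balls of $c_0$, $C[0,1]$ and $L_1[0,1]$ are plastic: the first of these spaces only occurs above as a target, and the other two only as domains.
  Since $B_{\ell_1}$ is plastic, Corollary \ref{cor:Classical} also shows that a plastic ball can be mapped bijectively and non-expansively onto a ball which is not isometric to it.
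\end{rmk}

\end{document}
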